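\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\w}{\mathbf w}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Existence and Nonuniqueness of Factorization]{Homeomorphisms of $S^1$: Existence and Nonuniqueness of Root Subgroup Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Dalthorp and Pickrell asked whether every diffeomorphism of the circle is, up to a rotation, a unique infinite composition of linear fractional transformations conjugated by $z\to z^n$, $n=1,2,\dots$. We settle this for the standard ordering of the factors. A factorization always exists, and it is unique near the identity, but it is not unique in general. The same holds in each Sobolev class down to the critical Weil--Petersson class, and the smoothness of the homeomorphism exactly matches the decay of its parameters. The existence proof rests on an exact Plancherel formula.
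\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper concerns the factorization of orientation preserving homeomorphisms of the circle into the elementary diffeomorphisms
$$\phi_n(w_n;z)=z\,\frac{(1+\bar w_nz^{-n})^{1/n}}{(1+w_nz^n)^{1/n}},\qquad n\ge1,\quad w_n\in\Delta:=\{|w|<1\}.$$
Dalthorp and Pickrell \cite[Theorem 1]{DP} proved that these generate a dense subgroup of $Diff(S^1)$, each element of which is a rotation times a unique reduced word in the $\phi_n$. We determine what remains of this theorem for infinite products, first for diffeomorphisms and then for rougher homeomorphisms.

\subsection{Diffeomorphisms}

If $w\in\prod_{n\ge1}\Delta$ and $\sum|w_n|/n<\infty$, then the limit
$$\sigma(w)=\lim_{N\to\infty}\phi_N(w_N)\circ\dots\circ\phi_1(w_1)$$
exists uniformly. We call $w$ a (root subgroup) \emph{factorization} of a homeomorphism $\sigma$ if $\sigma=\lambda\circ\sigma(w)$ for some rotation $\lambda$.

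By \cite[Theorem 2]{DP}, $\sigma(w)$ is a $C^s$ diffeomorphism when $s$ is a positive integer and $\sum n^{s-1}|w_n|<\infty$. Question 2 of \cite{DP} asks whether $(\lambda,w)\to\lambda\circ\sigma(w)$, restricted to rapidly decreasing $w$, is a bijection onto $Diff(S^1)$. Even the local version of the question is left open there, and we know of no later progress.

\begin{theorem}\label{smooth}
(a) Every $\sigma\in Diff(S^1)$ has a rapidly decreasing factorization.

(b) For $\sigma$ in a neighborhood of the identity, there is only one.

(c) There is $v\in\Delta^{13}$ such that $\phi_{13}(v_{13})\circ\dots\circ\phi_1(v_1)$ has a rapidly decreasing factorization other than $(v_1,\dots,v_{13},0,0,\dots)$.
\end{theorem}

By the uniqueness theorem for finite words, the second factorization in (c) has infinitely many nonzero terms.

\subsection{Less Regular Homeomorphisms}

Let $\w^s$ be the set of $w\in\prod\Delta$ with $\|w\|^2_{\w^s}:=\sum n^{2s}|w_n|^2<\infty$. For $s\ge1/2$, let $\G^s$ be the group of absolutely continuous homeomorphisms whose lifts $\Sigma$ to $\mathbb R$ have $\log\Sigma'$ in the $L^2$ Sobolev space $W^s$. This is the group $W^{1+s}Homeo(S^1)$ of \cite{DP}, and $\G^{1/2}$ is the Weil--Petersson class. Question 3 of \cite{DP} asks whether factorization gives a bijection $S^1\times\w^s\to\G^s$. For $s=1/2$ it was not known that $\sigma(w)$ is invertible.

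\begin{theorem}\label{sobolev} Suppose that $s\ge1/2$.

(a) If $w\in\w^{1/2}$, then $\sigma(w)$ is a homeomorphism, and $\sigma(w)\in\G^s$ if and only if $w\in\w^s$.

(b) Every $\sigma\in\G^s$ has a factorization in $\w^s$.

(c) There is $\varepsilon_0>0$ such that if $\sigma\in\G^{1/2}$ and $\|\log(\Sigma^{-1})'\|_{W^{1/2}}<\varepsilon_0$, then $\sigma$ has only one factorization in $\w^{1/2}$.
\end{theorem}

Parts (a) and (b) of Theorem \ref{smooth} follow at once. Together with Theorem \ref{smooth}(c), this shows that $S^1\times\w^s\to\G^s$ is onto for every $s\ge1/2$ and is one-to-one for none.

\begin{remark} The range of $s$ is optimal. If $w_n=1/(n+1)$, then $w\in\w^s$ for all $s<1/2$, but $\sigma(w)$ is not invertible by \cite[Theorem 4(b)]{DP}.
\end{remark}

\subsection{A Plancherel Formula}

For Verblunsky coefficients the analogous inverse problem is governed by Szeg\H o's identities \cite{Simon}, and for loop groups by a product formula for Toeplitz determinants \cite{PP}. Dalthorp and Pickrell point to the lack of such a formula as an obstacle in the present setting. Our substitute comes from the Schwarzian derivative. Let $\Sigma_n$ be the lift of $\phi_n\circ\dots\circ\phi_1$, with $\Sigma_0(\theta)=\theta$.

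\begin{theorem}\label{plancherel} If $w\in\w^1$ and $\Sigma$ is a lift of $\sigma(w)$, then
$$\int_0^{2\pi}\frac{(\Sigma'')^2}{(\Sigma')^3}\,d\theta=\sum_{n=0}^\infty(2n+1)\int_0^{2\pi}\frac{(\Sigma_n'-\Sigma')^2}{\Sigma'}\,d\theta .$$
\end{theorem}

To second order in $w$, both sides equal $4\pi\sum n^2|w_n|^2$.

\subsection{Ordering of Factors}

In \cite{DP} the factors may be composed in any fixed order, and Theorem 2 there holds for all orders. Our existence proof uses the standard order in an essential way. Nonuniqueness extends to every order in which the multiples of some $k$ appear increasingly, for instance to every order which moves finitely many indices: lift the example in Theorem \ref{smooth}(c) through $z\to z^k$. We do not resolve the following.

\begin{question} Is there some other order for which factorization is bijective?
\end{question}

\subsection{Plan of the Paper}

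Section \ref{background} collects elementary facts. In Section \ref{forward} we compare $\sigma(w)$ with its linearization and prove Theorem \ref{sobolev}(a). The method is to majorize in the Wiener algebra, as is customary for Baxter's theorem and the nonlinear Fourier transform \cite{Simon,TT}. Section \ref{secplanch} proves Theorem \ref{plancherel}. In Section \ref{existence} we solve a nonlinear Hermite interpolation problem by degree theory, and deduce the rest of Theorem \ref{sobolev}. Section \ref{nonunique} proves Theorem \ref{smooth}(c), by showing that a Jacobian changes sign.

\subsection{Basic Notation}

For $2\pi$-periodic $f$, $\av f$ is the mean, $\|f\|_p=\av{|f|^p}^{1/p}$, $\|f\|_A=\sum|\hat f(\xi)|$, and $\|f\|_{W^s}^2=\sum\max(1,|\xi|)^{2s}|\hat f(\xi)|^2$. $P_M$ is the projection onto the frequencies $|\xi|\le M$. The letter $C$ denotes a constant which may change from line to line.

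Finite sequences are extended by zero, and $w^{>n}$ is $w$ with its first $n$ terms replaced by zero. We put
$$Fw(x)=2\,\mathrm{Re}\sum_{n\ge1} w_ne^{inx},\qquad T_k=\sum_{n>k}|w_n|^2 .$$

\section{Background}\label{background}

\subsection{The Factors}

We use the lift $\Phi_n(w_n;\theta)=\theta-\frac2n\arg(1+w_ne^{in\theta})$, and write $\Sigma_n=\Phi_n\circ\dots\circ\Phi_1$ and $\Sigma(w)=\lim\Sigma_n$. We have $\Phi_n(w_n)^{-1}=\Phi_n(-w_n)$ and
$$|\Phi_n(\theta)-\theta|\le\frac{\pi|w_n|}{n},\qquad \Phi_n'(\theta)=\frac{1-|w_n|^2}{|1+w_ne^{in\theta}|^2}.$$
If $w_n=-\frac{1-\epsilon}{1+\epsilon}e^{-in\kappa}$ with $0<\epsilon<1$, then $\Phi_n$ fixes $\kappa+\frac\pi n\mathbb Z$ pointwise, and with $a=n(\theta-\kappa)/2$,
\begin{equation}\label{polar}\cot\frac{n(\Phi_n(\theta)-\kappa)}2=\epsilon\cot a,\qquad\Phi_n'(\theta)=\frac{\epsilon}{\sin^2a+\epsilon^2\cos^2a}.\end{equation}
Rotations act on the parameters by
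\begin{equation}\label{equiv}\lambda\circ\sigma(w)=\sigma(w^\lambda)\circ\lambda,\qquad w^\lambda_n=\lambda^{-n}w_n .\end{equation}

\subsection{Remainders}

It is best to work with inverses. Let $g_0$ be an absolutely continuous lift of $\sigma^{-1}$, with $g_0'>0$ almost everywhere. For any $w$, set
$$g_n=\Sigma_n\circ g_0,\qquad b_n=\log g_n' .$$
When $\sum|w_n|/n<\infty$, $w$ is a factorization of $\sigma$ exactly when $g_n$ tends to a translation. In that case $b_n$ is a translate of $b(w^{>n})$, where
$$b(w):=\log(\Sigma(w)^{-1})'.$$

The Hellinger distance $d(g,h)=\|\sqrt{g'}-\sqrt{h'}\|_2$ is invariant under right composition. The $n$th Fourier coefficient of $\Phi_n'$ is $-w_n$, so
\begin{equation}\label{hell}|w_n|\le\|\Phi_n'-1\|_1\le2\,d(\Phi_n,id)=2\,d(g_n,g_{n-1}).\end{equation}

\begin{lemma}\label{compact} Suppose that $g_0^{(i)}$ converges uniformly to a homeomorphism $g_0$. Let $w^{(i)}\in\prod\Delta$, and suppose that for each $k$ the family $(g_k^{(i)})_i$ is equicontinuous. Then along a subsequence each $w^{(i)}_k$ converges to a point of $\Delta$.
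\end{lemma}

\begin{proof} Suppose this is known for indices below $k$. Then $g_{k-1}^{(i)}$ and its inverse converge uniformly. Hence the maps $\Phi_k(w_k^{(i)})=g_k^{(i)}\circ(g^{(i)}_{k-1})^{-1}$ are equicontinuous. By (\ref{polar}), $\Phi_k$ maps an interval of length $O(\epsilon)$ onto one of length $\pi/k$. So $|w_k^{(i)}|$ stays away from $1$. Now use a diagonal argument.
\end{proof}

\subsection{Sobolev Classes}

We use the fact that $\G^s$ is a group for each $s\ge1/2$. For $s>1/2$ it is the group of Sobolev diffeomorphisms of order $s+1$ \cite{IKT}. For $s=1/2$ it is the Weil--Petersson class by a theorem of Shen \cite{Shen}, and that class is a group \cite{TakTeo}.

We write $f\in\mathcal B(\eta,K)$ if $\|f\|_p\le p\,\eta K^{-1/p}$ for all $p\ge2$. The next lemma is a form of Trudinger's inequality.

\begin{lemma}\label{expo} (a) If $f=\sum_{j\ge0}f_j$, with $\|f_j\|_\infty\le\eta$ and $\|f_j\|_2\le\eta(2^jK)^{-1/2}$, then $f\in\mathcal B(C\eta,K)$.

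(b) If $f\in\mathcal B(\eta,K)$ and $\eta$ is small, then $\av{|f|^me^{4|f|}}\le C\eta^m/K$ for $m=2,3$.

(c) If $\|f-P_Mf\|_{W^{1/2}}\le\eta$, then $f-P_Mf\in\mathcal B(C\eta,M)$. Moreover $f\to e^f$ is continuous from $W^{1/2}$ to each $L^p$, $p<\infty$.
\end{lemma}

\begin{proof} For (a), sum the bounds $\|f_j\|_p\le\eta(2^jK)^{-1/p}$. For (b), expand the exponential. For (c), apply (a) to the dyadic Fourier blocks of $f-P_Mf$. Then (b) shows that $e^f$ is bounded in each $L^p$ as $f$ ranges over a compact subset of $W^{1/2}$, which gives the continuity.
\end{proof}

\section{The Forward Map: Proof of Theorem \ref{sobolev}(a)}\label{forward}

\subsection{Linearization}

For $j\ge0$ let $J_j=\{2^j\le n<2^{j+1}\}$, and set
$$\beta_j=\Big(\sum_{n\in J_j}|w_n|^2\Big)^{1/2},\qquad|w|_*=\sup_j\sum_{n\in J_j}|w_n| .$$
Thus $|w|_*\le\sup_j2^{j/2}\beta_j\le\|w\|_{\w^{1/2}}$. Given $s\ge1/2$ and $1\le\Lambda\le\infty$, let
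$$\mu(\xi)=|\xi|^{s-1/4}\min(|\xi|,\Lambda)^{1/4}\quad(\xi\ne0),\qquad\mu(0)=1,\qquad\|f\|_\mu=\|\mu\hat f\|_{l^2}.$$

\begin{lemma}\label{linear} Suppose that $w$ is finitely supported and $|w|_*\le\delta$.

(a) If $\delta$ is small, then $b(w)-Fw=\sum_jR_j$, where $\|R_j\|_\infty\le C\delta^2$ and $\|R_j\|_2\le C\delta\beta_j$, and $R_j=0$ if $\beta_j=0$.

(b) If $\delta\le\delta_s$, then $\|b(w)-Fw\|_\mu\le C_s\delta\|Fw\|_\mu$. The constants do not depend on $\Lambda$.
\end{lemma}

\begin{proof} Take $\sigma=\sigma(w)$, so that $g_n=\Sigma(w^{>n})^{-1}$. Write $g_n=x+u_n$ and $\zeta_n=w_ne^{inx}e^{inu_n}$. From $g_{n-1}=\Phi_n(-w_n)\circ g_n$ we get
\begin{equation}\label{rec}\begin{split}n(u_{n-1}-u_n)&=2\,\mathrm{Im}\sum_{m\ge1}\zeta_n^m/m,\\ b_{n-1}-b_n&=\log(1-|w_n|^2)+2\,\mathrm{Re}\sum_{m\ge1}\zeta_n^m/m .\end{split}\end{equation}
We claim that $\|n(u_{n-1}-u_n)\|_A\le4|w_n|$. If this holds for all larger indices, then $\|nu_n\|_A\le4\sum_{k>n}\frac nk|w_k|\le16\delta$. Hence $\|\zeta_n\|_A\le e^{16\delta}|w_n|$, and the claim for $n$ follows from (\ref{rec}).

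Write $f\prec h$ if $|\hat f|\le\hat h$, and let $f^\sharp$ have Fourier coefficients $|\hat f|$. Define
$$a_j=\sum_{n\in J_j}|w_n|(e^{inx}+e^{-inx}),\quad V_j=\sum_{n\in J_j}n(u_{n-1}-u_n)^\sharp,\quad U_j=2\sum_{i\ge j}2^{j-i}V_i,$$
$$R_j=\sum_{n\in J_j}\big(b_{n-1}-b_n-2\,\mathrm{Re}(w_ne^{inx})\big).$$
Then $\|a_j\|_A\le2\delta$, $\|U_j\|_A\le16\delta$, and $nu_n\prec U_j$ for $n\in J_j$. By (\ref{rec}),
\begin{equation}\label{major}V_j\prec\sum_{m\ge1}(a_je^{U_j})^m,\qquad R_j\prec a_j(e^{U_j}-1)+2\sum_{m\ge2}(a_je^{U_j})^m .\end{equation}
Here the terms $\log(1-|w_n|^2)$ are majorized by the constant term of $a_j^2$. Part (a) follows, using $\|fh\|_2\le\|f\|_2\|h\|_A$.

For (b), let $t=s+\frac14$ and $N_j(f)=\|(1+|\xi|/2^j)^t\hat f(\xi)\|_{l^2}$. By Young's inequality,
$$N_j(f_1\cdots f_m)\le m^t\sum_iN_j(f_i)\prod_{l\ne i}\|f_l\|_A .$$
Expanding the exponentials in (\ref{major}), we obtain
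$$N_j(V_j)\le C_s\beta_j+C_s\delta N_j(U_j),\qquad N_j(R_j)\le C_s\delta\big(\beta_j+N_j(U_j)\big).$$
For $i\ge j$ we have $N_j\le2^{(i-j)t}N_i$ and $\mu(2^j)\le2^{-(i-j)(s-1/4)}\mu(2^i)$. Therefore
$$\mu(2^j)N_j(U_j)\le2\sum_{i\ge j}2^{-(i-j)/2}\mu(2^i)N_i(V_i).$$
All these quantities are finite, and they vanish for large $j$. Taking $l^2$ norms in $j$ and absorbing the term with the small factor $\delta$ gives
$$\sum_j\mu(2^j)^2N_j(R_j)^2\le C_s\delta^2\sum_j\mu(2^j)^2\beta_j^2\le C_s\delta^2\|Fw\|_\mu^2 .$$
Finally $\sum_j\mu(2^j)^{-2}(1+|\xi|/2^j)^{-2t}\le C_s\mu(\xi)^{-2}$, because $0<s-\frac14$ and $s<t$. So (b) follows from the Cauchy--Schwarz inequality.
\end{proof}

Suppose that $k\ge1$, $\eta$ is small, and $mT_m\le\eta^2$ for all $m\ge k$. Then the sequence $w^{>k}$ has $\beta_j\le C\eta2^{-j/2}$. Lemmas \ref{linear}(a) and \ref{expo}(a) give
\begin{equation}\label{tail}b(w^{>k})\in\mathcal B(C\eta,k),\qquad\|b(w^{>k})-Fw^{>k}\|_2\le C\eta^2k^{-1/2}.\end{equation}

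\subsection{Infinite Products}

The next proposition contains Theorem \ref{sobolev}(a).

\begin{proposition}\label{regular} Suppose that $w\in\prod\Delta$ and $kT_k\to0$.

(a) $\sigma(w)$ and its inverse are absolutely continuous homeomorphisms, and $b(w)$ is the $L^2$ limit of $b(w_1,\dots,w_i)$. In particular (\ref{tail}), Lemma \ref{linear}(b), and the bound $\|b(w)-Fw\|_2\le C\delta\sum\beta_j$ remain valid for such $w$.

(b) For $s\ge1/2$, $\sigma(w)\in\G^s$ if and only if $w\in\w^s$.
\end{proposition}

\begin{proof} Finitely many smooth factors affect neither the convergence nor membership in $\G^s$. So we may replace $w$ by $w^{>k}$ for a large $k$.

(a) Note that $\sum|w_n|/n<\infty$, and that $w\in\w^{s'}$ for all $s'<1/2$. Lemma \ref{linear}(b), with $s=1/2$ and $\Lambda=1$, shows that the functions $b(w_1,\dots,w_i)$ are bounded in $W^{1/4}$. Their exponentials are bounded in $L^2$ by (\ref{tail}) and Lemma \ref{expo}(b). Along a subsequence they converge in $L^2$ to some $b$, and their exponentials converge in $L^1$. Along a further subsequence, $\Sigma_i^{-1}$ converges uniformly to an absolutely continuous homeomorphism with derivative $e^b>0$. This limit is the inverse of $\Sigma(w)$, so it does not depend on the subsequence. The estimates pass to the limit by Fatou's lemma.

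(b) Since $\G^s$ is a group, $\sigma(w)\in\G^s$ if and only if $b(w)\in W^s$. If $w\in\w^s$, this follows from Lemma \ref{linear}(b) with $\Lambda=\infty$.

Conversely, suppose that $b(w)\in W^s$. By induction in steps of $1/4$ we may assume that $w\in\w^{s-1/4}$. Then $\|Fw\|_\mu<\infty$ for finite $\Lambda$. We may also assume $C_s|w|_*\le1/2$, so that $\|Fw\|_\mu\le2\|b(w)\|_{W^s}$. Let $\Lambda\to\infty$.
\end{proof}

\subsection{Local Inversion}

\begin{proposition}\label{local} There is $r>0$ with the following property. For real $f$ with $\|f\|_{W^{1/2}}$ sufficiently small, there is exactly one $w=\omega(f)$ with $\|w\|_{\w^{1/2}}\le r$ such that $b(w)-f$ is constant. The map $\omega$ is continuous, and $\omega_n(f)=\hat f(n)+O(\|f\|_{W^{1/2}}^2)$.
\end{proposition}

\begin{proof} Treat $w_n$ and $\bar w_n$ as independent complex variables in the recursion (\ref{rec}). The proof of Lemma \ref{linear} is unchanged if $|w_n|$ is read as the larger of the two moduli. Thus $R(w)=b(w)-Fw$ is holomorphic on the finite dimensional sections of a small ball, and $\|R(w)\|_{W^{1/2}}\le C\|w\|^2_{\w^{1/2}}$.

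By Cauchy's estimate, $R$ has Lipschitz constant at most $Cr$ on the ball of radius $r$. This passes to infinite sequences by Proposition \ref{regular}(a). Now apply the contraction principle to the equations $w_n=\hat f(n)-\widehat{R(w)}(n)$, $n\ge1$.
\end{proof}

If $f=b_0$, the constant is zero, since $\av{e^{b(w)}}=\av{e^{b_0}}=1$. The equation $b(w)=b_0$ says that $\sigma=\sigma(w)\circ\lambda$ for some $\lambda$. By (\ref{equiv}), its solutions correspond bijectively to the factorizations of $\sigma$, and the correspondence changes only the phases of the $w_n$.

\section{The Plancherel Formula: Proof of Theorem \ref{plancherel}}\label{secplanch}

\begin{lemma}\label{identity} Let $g_0$ be smooth and $w\in\prod\Delta$ arbitrary. Let $\varrho=e^\ell$ be smooth, with $\av\varrho=1$, and put $\chi_k=\av{(g_k'-\varrho)^2/\varrho}$. Then for every $M\ge1$,
\begin{equation}\label{main}\sum_{k=0}^{M-1}(2k+1)\chi_k+\av{(b_M'-\ell')^2/\varrho}=\av{(b_0'-\ell')^2/\varrho}+M^2\chi_M .\end{equation}
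\end{lemma}

\begin{proof} Let $S(g_n)=b_n''-\frac12(b_n')^2$ be the Schwarzian derivative. The function $e^{ing_n}$ is a linear fractional transform of $e^{ing_{n-1}}$, so the two have the same Schwarzian:
$$2S(g_n)+n^2(g_n')^2=2S(g_{n-1})+n^2(g_{n-1}')^2 .$$
(This is the familiar invariance of a point on an exceptional Virasoro coadjoint orbit; see \cite{BFP}.) Summing over $n\le M$ gives
$$2S(g_M)+M^2(g_M')^2=2S(g_0)+\sum_{k<M}(2k+1)(g_k')^2 .$$
Divide by $\varrho$ and take the mean. We have $\av{(g_k')^2/\varrho}=1+\chi_k$ and $\sum_{k<M}(2k+1)=M^2$. Integration by parts gives
$$\av{2S(g_k)/\varrho}=\av{(\ell')^2/\varrho}-\av{(b_k'-\ell')^2/\varrho}.$$
This implies (\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{plancherel}] Take $g_0=\Sigma(w)^{-1}$ and $\varrho=1$. By Proposition \ref{regular}, $b_0\in W^1$, and (\ref{main}) extends to this case by approximation. The same proposition gives $\|b_M\|_{W^1}\le C\|w^{>M}\|_{\w^1}\to0$ and $\|b_M\|_2=o(1/M)$. Hence $\|b_M'\|_2\to0$ and $M^2\chi_M\to0$. Thus $\sum(2k+1)\|g_k'-1\|_2^2=\|b_0'\|_2^2$. Substitute $x=\Sigma(\theta)$.
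\end{proof}

\section{Existence: Proof of Theorem \ref{sobolev}(b) and (c)}\label{existence}

\subsection{Hermite Interpolation}

Fix $M\ge2$ and let $x_j=2\pi j/M$. We say that $g$ is \emph{$M$-flat} if $g(x_j)-x_j$ and $g'(x_j)$ are independent of $j$.

\begin{lemma}\label{flat} If $g$ is a smooth $M$-flat lift of a diffeomorphism, then $\|g''/g'\|_2\ge M\|g'-1\|_2$.
\end{lemma}

\begin{proof} For $0\le x\le2\pi$ let $G(x)=Mg(x_j+x/M)$. Then $G(2\pi)=G(0)+2\pi$ and $G'(2\pi)=G'(0)$. Define $h$ by $h\circ G=e^{ix/2}\sqrt{G'}$. This function is antiperiodic, so $4\av{|h'|^2}\ge\av{|h|^2}$ by Wirtinger's inequality. After a change of variable this reads
$$1+\av{(G''/G')^2}\ge\av{(G')^2}.$$
Average over $j$.
\end{proof}

The displayed inequality is the known lower bound for the energy on the orbit $Diff(S^1)/PSU(1,1)$; see \cite{BFP}.

\begin{proposition}\label{smoothexist} Every $\sigma\in Diff(S^1)$ has a factorization in $\w^{1/2}$.
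\end{proposition}

\begin{proof} Let $\chi_k=\|g_k'-1\|_2^2$. Suppose that $w\in\Delta^{M-1}$ makes $g_{M-1}$ $M$-flat. Apply (\ref{main}) with $\varrho=1$ and $w_M=0$. By Lemma \ref{flat},
\begin{equation}\label{apriori}\sum_{k<M}(2k+1)\chi_k\le\|b_0'\|_2^2 .\end{equation}

We show that such a $w$ exists. Flatness is a system of $2M-2$ real equations in $2M-2$ real unknowns, namely
$$g_{M-1}(x_j)-x_j-g_{M-1}(0)=0,\qquad g_{M-1}'(x_j)-g'_{M-1}(0)=0,\qquad1\le j<M .$$
Deform $g_0$ to the identity through the maps $(1-t)x+tg_0(x)$. By (\ref{apriori}) and Lemma \ref{compact}, the solutions stay in a compact subset of $\Delta^{M-1}$. At $t=0$ the only solution is $w=0$, by (\ref{apriori}) and (\ref{hell}).

This solution is nondegenerate. Indeed, an element of the kernel of the linearization gives a trigonometric polynomial $X=-\sum_{n<M}\frac2n\mathrm{Im}(\dot w_ne^{inx})$ for which $X(x_j)$ and $X'(x_j)$ do not depend on $j$. Since $\sum_jX'(x_j)=0$, the function $X-X(0)$ has $M$ double zeros. Its degree is less than $M$, so it vanishes, and $\dot w=0$. The Brouwer degree of the system is therefore $\pm1$, and there is a solution at $t=1$.

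Now let $M\to\infty$. By (\ref{apriori}) and Lemma \ref{compact}, a subsequence of these solutions converges termwise to some $w\in\prod\Delta$ with $\sum(2k+1)\chi_k\le\|b_0'\|^2_2$. By (\ref{hell}), $|w_k|\le2\sqrt{\chi_k}+2\sqrt{\chi_{k-1}}$, so $w\in\w^{1/2}$. Since $g_k'\to1$ in $L^2$, $w$ is a factorization of $\sigma$.
\end{proof}

\subsection{An Estimate at the Critical Exponent}

The bound (\ref{apriori}) requires $b_0\in W^1$. For rougher data we choose $\varrho$ in (\ref{main}) so as to cancel the high frequencies of $b_0$. For $b_0\in W^{1/2}$ put
$$E(N)=\sum_\xi\min(\xi^2/N,|\xi|)\,|\hat b_0(\xi)|^2 .$$
This decreases to zero as $N\to\infty$.

\begin{proposition}\label{critical} The following holds for all sufficiently small $\delta>0$. Suppose that $w\in\w^{1/2}$ is a factorization of $\sigma$, that $N_0\ge1$, and that $E(N_0)\le\delta^4$. Then for all $N\ge N_0-1$,
\begin{equation}\tag{$H_N$}(k-N+1)T_k\le\delta^2\quad\text{for all }k\ge N .\end{equation}
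Moreover each $g_k$ has a modulus of continuity which depends only on $k$ and $N_0$.
\end{proposition}

\begin{proof} $(H_N)$ holds for large $N$, because $w\in\w^{1/2}$. We assume $(H_N)$ for some $N\ge N_0$ and deduce $(H_{N-1})$. All constants $C$ are absolute.

\emph{Step 1: an averaged bound.} Let $L\ge N$ be an integer, $Q=\lceil\delta^{-1/2}\rceil$, and $M=QL$. Take
$$\ell=b_0-P_Mb_0+\text{constant},\qquad\varrho=e^\ell,\qquad\av\varrho=1 .$$
Since $E(M)\le\delta^4$, Lemma \ref{expo} shows that $\ell\in\mathcal B(C\delta^2,M)$ and $\|\varrho^{\pm1}-1\|_2\le C\delta^2M^{-1/2}$. The function $f=b_0'-\ell'=(P_Mb_0)'$ satisfies $\|f\|_2^2\le M\delta^4$ and $\|f\|_\infty\le\sqrt{2M}\|f\|_2$. Hence
$$\av{f^2/\varrho}\le\|f\|_2^2+\|f\|_\infty\|f\|_2\|\varrho^{-1}-1\|_2\le CM\delta^4 .$$
Dropping the second term on the left of (\ref{main}), we obtain
\begin{equation}\label{drop}\sum_{k<M}(2k+1)\chi_k\le CM\delta^4+M^2\chi_M .\end{equation}
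To justify this when $g_0$ is not smooth, keep $w$ fixed, replace $b_0$ by $P_ib_0+\text{constant}$, and let $i\to\infty$. The quantities $\chi_k=\av{(\Sigma_k'\circ g_0)^2e^{2b_0-\ell}}-1$ converge by Lemma \ref{expo}(c).

By $(H_N)$ we have $mT_m\le2\delta^2$ for $m\ge2N$. So (\ref{tail}) applies when $2L\le k\le M$. By Taylor's formula and Lemma \ref{expo}(b), applied to $|b_k|+|\ell|$,
$$\chi_k=\av{(e^{b_k-\ell}-1)^2e^\ell}=\|b_k-\ell\|_2^2+O(\delta^3/k)=2T_k+O(\delta^3/k).$$
Since $T_k$ is nonincreasing, it follows that $\chi_k\ge\chi_M-C\delta^3/k$ for these $k$. Also $\chi_M\le C\delta^2/M$. Subtracting the terms with $2L\le k<M$ from (\ref{drop}) leaves
\begin{equation}\label{avg}\sum_{k<2L}(2k+1)\chi_k\le4L^2\chi_M+CM\delta^3\le CL(\delta^2/Q+Q\delta^3)\le CL\delta^{5/2}.\end{equation}

\emph{Step 2: recovering the coefficients.} Since $\|\sqrt{g_k'}-\sqrt\varrho\|_2^2\le\chi_k$, we have $d(g_k,g_{k'})^2\le2\chi_k+2\chi_{k'}$. Taking $L=N$ in (\ref{avg}) and using (\ref{hell}) gives
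\begin{equation}\label{edge}|w_N|^2\le C\delta^{5/2}.\end{equation}

Next let $K\ge1$ and take $L=N+2K$. Each of the two ranges
$$N+\lfloor K/2\rfloor\le k\le N+K-1,\qquad N+2K-1\le k'\le N+3K-2$$
contains at least $K/2$ integers and lies in $[L/4,2L)$. By (\ref{avg}) we can choose $k$ and $k'$ in these ranges with $d(g_k,g_{k'})^2\le C\delta^{5/2}/K$.

Let $v$ be the restriction of $w$ to the indices in $(k,k']$. By $(H_N)$, $\sum|v_n|\le\sqrt{3KT_k}\le\sqrt6\,\delta$. The support of $v$ meets at most four blocks $J_j$. So Lemma \ref{linear}(a) gives $\|b(v)\|_\infty\le C\delta$ and $\|b(v)\|_2\ge\|v\|_{l^2}$. Since $g_k=\Sigma(v)^{-1}\circ g_{k'}$,
$$d(g_k,g_{k'})=\|e^{b(v)/2}-1\|_2\ge\tfrac14\|v\|_{l^2}.$$
Hence $\sum_{N+K\le n<N+2K}|w_n|^2\le C\delta^{5/2}/K$. Summing this over $K,2K,4K,\dots$, we get
$$(k-N+1)T_k\le C\delta^{5/2}\quad\text{for all }k\ge N .$$
For small $\delta$, this and (\ref{edge}) imply $(H_{N-1})$, which completes the induction.

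Finally, take $L=\max(N_0,k)$ in (\ref{avg}). For an interval $I$ of length at most $2\pi$, the Cauchy--Schwarz inequality gives
$$\int_Ig_k'\le C(1+\chi_k)^{1/2}\|\varrho\|_2^{1/2}|I|^{1/4}\le CL^{1/2}|I|^{1/4}.\qedhere$$
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{sobolev}(b)] Let $\sigma\in\G^s$, so that $b_0\in W^{1/2}$. Let $g_0^{(i)}$ be the smooth lift with $\log (g_0^{(i)})'=P_ib_0+\text{constant}$ and $g^{(i)}_0(0)=g_0(0)$. By Lemma \ref{expo}(c), $g_0^{(i)}\to g_0$ uniformly. Proposition \ref{smoothexist} provides corresponding factorizations $w^{(i)}\in\w^{1/2}$.

Truncating $b_0$ does not increase $E(N)$. So for each small $\delta$, Proposition \ref{critical} applies to all $i$ with the same $N_0=N_0(\delta)$. By Lemma \ref{compact}, a subsequence of $w^{(i)}$ converges termwise to some $w\in\prod\Delta$. The limit satisfies $kT_k\le2\delta^2$ for $k\ge2N_0(\delta)$. Since $\delta$ is arbitrary, $kT_k\to0$.

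For large $k$ the oscillation of $g_k^{(i)}(x)-x$ is at most $2\pi\sum_{n>k}|w^{(i)}_n|/n\le C/k$, uniformly in $i$. The same bound then holds for $g_k$. Thus $w$ is a factorization of $\sigma$, and $w\in\w^s$ by Proposition \ref{regular}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}(c)] Suppose that $\|b_0\|_{W^{1/2}}\le\delta^2$, and let $w\in\w^{1/2}$ be any factorization. Proposition \ref{critical} applies with $N_0=1$, and $(H_0)$ gives $|w|_*\le C\delta$. Lemma \ref{linear}(b) then gives $\|w\|_{\w^{1/2}}\le C\delta^2$. For small $\delta$, uniqueness follows from Proposition \ref{local}.
\end{proof}

\section{Nonuniqueness: Proof of Theorem \ref{smooth}(c)}\label{nonunique}

In this section $N=13$ and $x_j=2\pi j/N$. For a finite sequence $v$ and a tangent vector $\dot v$, let
$$X=X_{v,\dot v}=(\partial_{\dot v}\Sigma(v))\circ\Sigma(v)^{-1}.$$
We consider two real linear maps between spaces of equal dimension:
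\begin{align*}J(v)\dot v&=\big(\hat X(n)\big)_{1\le n\le N},&&v\in\Delta^N,\\
H(v)\dot v&=\big(X(x_j)-X(0),\ X'(x_j)-X'(0)\big)_{1\le j<N},&&v\in\Delta^{N-1}.\end{align*}

\subsection{Reduction to a Determinant}

The first step is Krasnosel'skii's bifurcation argument \cite{Kr}.

\begin{lemma}\label{bifurcate} If $\det J$ takes both signs, then Theorem \ref{smooth}(c) holds.
\end{lemma}

\begin{proof} For nearby $w,v\in\Delta^N$, use Proposition \ref{local} to define the continuous map
$$G(w,v)=\Big(\omega_n\big(\log(\Sigma(w)\circ\Sigma(v)^{-1})'\big)\Big)_{1\le n\le N}.$$
Its $n$th component is $in\hat X_{v,w-v}(n)+O(|w-v|^2)$. Let $v^t$, $0\le t\le1$, be a segment with $\det J(v^0)<0<\det J(v^1)$. For small $\rho$, the degree of $G(\cdot,v^t)$ on the ball $|w-v^t|<\rho$ is $-1$ at $t=0$ and $+1$ at $t=1$. So for some $v=v^t$ there is a $w$ with $|w-v|=\rho$ and $G(w,v)=0$.

This means that $\sigma(v)\circ\sigma(w)^{-1}$ has a factorization $\tilde w\in\w^{1/2}$ whose first $N$ terms vanish. Then $(w_1,\dots,w_N,\tilde w_{N+1},\dots)$ is a second factorization of $\sigma(v)$. It is rapidly decreasing by Theorem \ref{sobolev}(a).
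\end{proof}

\begin{lemma}\label{hermite} If $\det H$ takes both signs, then so does $\det J$.
\end{lemma}

\begin{proof} Fix $v\in\Delta^{N-1}$ with $\det H(v)\ne0$. Append $v_N=-\frac{1-\epsilon}{1+\epsilon}$, and let $\Phi=\Phi_N(v_N)$. Varying $v_N$ produces the vector field
$$-\frac2N\,\frac{\mathrm{Im}\big(\dot v_N(e^{iNx}-\bar v_N)\big)}{1-|v_N|^2}.$$
So $J$ is block triangular, and its last block has positive determinant. The first block sends $\dot v\in\mathbb C^{N-1}$ to the Fourier coefficients, of index $1\le n<N$, of $\Phi_*X:=(\Phi'X)\circ\Phi^{-1}$, where $X=X_{v,\dot v}$.

By (\ref{polar}), $\Phi$ preserves each interval $I_j=[x_j-\frac\pi N,x_j+\frac\pi N]$. Also $\Phi_*$ multiplies the fields $\cos^2\frac{Nx}2$, $\sin Nx$, $\sin^2\frac{Nx}2$ by $\epsilon^{-1}$, $1$, $\epsilon$, respectively. Subtracting a combination of the first two from $X$ does not change the coefficients in question, so we may assume $X(0)=X'(0)=0$. Taylor expansion at $x_j$ gives, on $I_j$,
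$$\Phi_*X=\epsilon^{-1}X(x_j)\cos^2\tfrac{Nx}2+N^{-1}X'(x_j)\sin Nx+O(\epsilon).$$
Compose the first block on the right with $H(v)^{-1}$, and multiply the columns belonging to the values $X(x_j)$ by $\epsilon$. As $\epsilon\to0$ the result converges to a map $\Gamma$ which does not depend on $v$. It sends $(p_j,q_j)_{1\le j<N}$ to the Fourier coefficients, of index $1\le n<N$, of
$$f=\sum_{j=1}^{N-1}\big(p_j\cos^2\tfrac{Nx}2+q_jN^{-1}\sin Nx\big)1_{I_j}.$$

It remains to show that $\Gamma$ is invertible. Since $f$ is continuous, the distribution $f'''+N^2f'$ is a combination of Dirac masses and their first derivatives at the $N$ endpoints of the $I_j$. If $(p_j,q_j)$ is in the kernel of $\Gamma$, this distribution annihilates all trigonometric polynomials of degree at most $N$. Such polynomials realize arbitrary values and first derivatives at $N$ points. Hence $f'''+N^2f'=0$. Since $f$ vanishes on $I_0$, it follows that $f=0$.

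Thus for small $\epsilon$, $\det J$ has the sign of $\det\Gamma\cdot\det H(v)$.
\end{proof}

\subsection{A Degenerate Family}

For $c\in\mathbb R$, $v\in\Delta^{N-1}$ and $t>0$, let $\Psi=\Sigma(v)^{-1}$ and
$$\mathcal P(c,v,t)=(\theta_j,y_j)_{0\le j<N},\qquad\theta_j=\Psi(x_j+c),\quad y_j=t\Psi'(x_j+c).$$
We think of $\theta_j$ as a point with weight $y_j$, and we set $\theta_N=\theta_0+2\pi$, $y_N=y_0$. At $c=0$ the variations are
\begin{align*}\dot\theta_j&=\Psi'(x_j)\big(\dot c-X(x_j)\big),\\ \dot y_j/y_j&=\dot t/t-X'(x_j)+\big(\dot c-X(x_j)\big)\Psi''(x_j)/\Psi'(x_j).\end{align*}
So up to a fixed sign, the Jacobian of $\mathcal P$ is a positive multiple of $\det H(v)$. For other $c$ the same holds with $v$ rotated, by (\ref{equiv}). Hence Theorem \ref{smooth}(c) is a consequence of the following.

\begin{proposition}\label{sign} The Jacobian of $\mathcal P$ takes both signs.
\end{proposition}

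We study $\mathcal P$ near the boundary of $\Delta^{N-1}$. It is computed by starting with the points $x_j+c$, all of weight $t$, and applying $\Psi_n=\Phi_n(-v_n)$ for $n=N-1,\dots,1$ in turn. Each $\Psi_n$ multiplies weights by its derivative. We describe $\Psi_n$ by the parameters $(\kappa,\epsilon)$ of (\ref{polar}), and call the components of $\mathbb R\setminus(\kappa+\frac{2\pi}n\mathbb Z)$ cells. If $\theta$ lies in the cell with midpoint $m$, $a=n(\theta-\kappa)/2$, and $\epsilon=o(|\sin a|)$, then
\begin{equation}\label{asym}\Psi_n(\theta)=m-\frac{2\epsilon}n(1+o(1))\cot a,\qquad\Psi_n'(\theta)=(1+o(1))\frac\epsilon{\sin^2a}.\end{equation}
Thus each cell collapses to a cluster. We will place each $\kappa$ between the two points of a cluster, so that the cluster is split.

The family has $2N$ parameters,
$$c\in\mathbb R,\qquad t,e_0,\dots,e_{N-2}>0,\qquad\alpha,r_1,\dots,r_{N-2}\in(0,1),$$
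and depends on a number $\delta\to0$. We write $f\approx h$ if $f/h=C\delta^k(1+o(1))$ locally uniformly in the parameters, where $C>0$ and $k$ do not depend on them. Below, $\theta_j$ and $y_j$ denote the current points and weights.

\emph{Step $0$.} Here $n=N-1$. Take $\epsilon=\delta e_0$ and $\kappa=x_1+c-\frac{2\pi(1-\alpha)}{N(N-1)}$. The $j$th point has $a=\pi(j-1)-\pi(j-2+\alpha)/N$. So the points $1$ and $2$ share a cell, and each of the others is alone in its cell. After this step
$$y_j/y_0\approx\gamma_j(\alpha):=\frac{\sin^2(\pi(N-2+\alpha)/N)}{\sin^2(\pi(j-2+\alpha)/N)}.$$

\emph{Step $i$, for $1\le i\le N-2$.} Here $n=N-1-i$. Let $d=\theta_{i+1}-\theta_i$, and take $\epsilon=\delta^2e_i$ and $\kappa=\theta_i+r_id$. We show inductively that before this step:
\begin{itemize}
\item[(i)] the clusters $\{0,\dots,i-1\},\{i,i+1\},\{i+2\},\dots,\{N-1\}$ lie within $O(\delta)$ of $n+1$ equally spaced points;
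\item[(ii)] $d$ is comparable to $\delta$;
\item[(iii)] $y_j/y_0\approx\gamma_j$ for $j>i$.
\end{itemize}
This is true for $i=1$. Assume it for $i$. The first cluster lies at $\kappa-\frac{2\pi}{n+1}+O(\delta)$, in the cell to the left of $\kappa$. For $1\le l\le n$, the point $i+1+l$ lies at $\kappa+\frac{2\pi l}{n+1}+O(\delta)$, in the $l$th cell to the right. So the point $i$ joins the first cluster, and the point $i+1$ joins $i+2$.

By (\ref{asym}), every weight other than $y_i$ and $y_{i+1}$ is multiplied by a factor $\approx\epsilon$. On the first cluster $\Psi_n'$ is constant up to $1+o(1)$, so ratios of distances and weights within that cluster are asymptotically unchanged. Marking the new values with a star, we also have
$$\theta_i^*-\theta_0^*\approx\frac\epsilon{r_id},\qquad y_i^*\approx\frac{\epsilon y_i}{(r_id)^2},$$
$$\theta^*_{i+2}-\theta^*_{i+1}\approx\frac\epsilon{(1-r_i)d},\qquad y^*_{i+1}\approx\frac{\epsilon y_{i+1}}{((1-r_i)d)^2}.$$
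Both new distances are comparable to $\delta$. This completes the induction.

Define, just before step $i$ (or at the end, if $i=N-1$),
$$Y_i=y_0,\qquad D_i=\frac{\theta_{i+1}-\theta_i}{y_0},\qquad Z_i=\frac{\theta_{i+1}-\theta_i}{y_i}.$$
In the final configuration define
$$A_i=\frac{\theta_i-\theta_0}{y_0},\qquad B_i=\frac{\theta_i-\theta_0}{y_i},\qquad1\le i\le N-2 .$$
The formulas above give, for $1\le i\le N-2$,
\begin{equation}\label{model}\begin{gathered}Y_{i+1}\approx e_iY_i,\qquad A_i\approx\frac1{r_iD_iY_i^2},\qquad B_i\approx r_iZ_i,\\ D_{i+1}\approx\frac{A_ir_i}{1-r_i},\qquad Z_{i+1}\approx\frac{(1-r_i)D_i}{\gamma_{i+1}}.\end{gathered}\end{equation}
The initial values are $Z_1\approx D_1/\gamma_1$, $Y_1\approx te_0f_1(\alpha)$ and $D_1\approx f_2(\alpha)/t$. The final $\theta_0$ tends to $c+f_3(\alpha)$. Here the $f_i$ are smooth, and $f_1,f_2>0$.

\subsection{The Sign of the Jacobian}

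\begin{proof}[Proof of Proposition \ref{sign}] The $2N$ functions
$$\theta_0,\quad\log Y_{N-1},\quad\log A_i,\quad\log B_i,\quad\log D_{N-1},\quad\log Z_{N-1}$$
are coordinates on the connected space of ordered configurations of weighted points. After we subtract constants depending on $\delta$, they converge locally uniformly to a smooth map $\mathcal P_0$ of the parameters. This map is given by (\ref{model}) with equalities.

It suffices to show that the Jacobian of $\mathcal P_0$ takes both signs. Indeed, $\mathcal P_0$ then has degree $+1$ on one small ball and $-1$ on another. For small $\delta$ the same is true of the approximating map, so its Jacobian takes both signs. Choose a connected, relatively compact open set of parameters containing both balls. On it, the passage from the parameters to $(c,v,t)$ is a local diffeomorphism, because each $\kappa$ is a function of $\alpha$ or $r_i$, with nonzero derivative, and of earlier parameters. So the Jacobian of $\mathcal P$ takes both signs as well.

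The system (\ref{model}) is triangular. It allows us to replace the parameters $c,t,e_0,\dots,e_{N-2}$ by $\theta_0,D_1,A_1,\dots,A_{N-2},Y_{N-1}$. Apart from $D_1$ these are themselves coordinates of the image, so we may hold them fixed. The remaining variables are $\alpha$ and $\xi_i=\log D_{i+1}$, $0\le i\le N-2$. For $i\ge1$, $\xi_i$ differs from $\log\frac{r_i}{1-r_i}$ by a constant.

Put $B_{N-1}=Z_{N-1}$, $r_{N-1}=1$ and $\nu_j=(\log\gamma_j)'(\alpha)$. The remaining image coordinates have differentials
\begin{align*}d\log B_1&=(1-r_1)\,d\xi_1+d\xi_0-\nu_1\,d\alpha,\\
d\log B_i&=(1-r_i)\,d\xi_i-r_{i-1}\,d\xi_{i-1}+d\xi_{i-2}-\nu_i\,d\alpha,\qquad2\le i\le N-1,\\
d\log D_{N-1}&=d\xi_{N-2}.\end{align*}
All rows but the first are unitriangular in the $d\xi_i$. So up to a fixed sign, the determinant is
$$\mathcal D=(1-r_1)z_1+z_0-\nu_1,$$
where
$$z_{N-1}=z_{N-2}=0,\qquad z_{i-2}=\nu_i+r_{i-1}z_{i-1}-(1-r_i)z_i\quad(2\le i\le N-1).$$
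This is a polynomial in the $r_i$, so we may test its sign on the boundary of the cube. Take $r_2=r$, and $r_i=1$ for $i\ne2$. Then
$$z_2=\sum_{i=4}^{N-1}\nu_i,\qquad z_1=\nu_3+rz_2,\qquad z_0=\nu_2+z_1-(1-r)z_2,$$
and hence
$$\mathcal D=\nu_2+\nu_3-\nu_1+(2r-1)\sum_{i=4}^{N-1}\nu_i .$$
Now take $\alpha=1/2$, and let $\tau_j=\cot(\pi(j-\frac32)/N)$. Then $\nu_j=-\frac{2\pi}N(\tau_j+\tau_3)$. By symmetry $\tau_1=-\tau_2$ and $\sum_{j=4}^{N-1}\tau_j=0$. Therefore
$$\mathcal D=-\frac{2\pi}N\Big(2\tau_2+2\tau_3+(2r-1)(N-4)\tau_3\Big).$$
For $r=1$ the expression in parentheses is positive. For $r=0$ and $N=13$ it equals
$$2\cot\frac\pi{26}-7\cot\frac{3\pi}{26}<\frac{52}\pi-7\cot\frac\pi8<16.6-16.8<0 .$$
So $\mathcal D$ takes both signs. This proves Proposition \ref{sign}, and with it Theorem \ref{smooth}(c).
\end{proof}

\begin{remark} We do not claim that $13$ is the smallest number of factors for which uniqueness fails.
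\end{remark}

\end{document}
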